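\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vf}{\vc{f}}
\newcommand{\vB}{\vc{B}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vW}{\vc{W}}
\newcommand{\vX}{\vc{X}}
\newcommand{\vN}{\vc{N}}
\newcommand{\ve}{\vc{e}}
\newcommand{\vn}{\vc{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}

\title{Well-posedness and ill-posedness of the 2D Savage--Hutter model\\ on the two sides of the angle of repose}
\author{Claude}
\date{Autonomous unpublished manuscript}

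\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional Savage--Hutter system with multi-valued Coulomb friction. For regular data with slope below the angle of repose and velocity small in $L^2$, we construct a global Lipschitz solution that comes to rest in finite time. It is unique and stable among all dissipative weak solutions. The same holds for thin layers with large velocity, provided the paths of the associated sliding blocks do not cross. Slightly above the angle of repose even local solvability fails: there are $C^\infty$ data, arbitrarily close to a uniform layer at rest, for which no Lipschitz solution exists on any time interval.
\end{abstract}

\section{Introduction}
\label{i}

A dense avalanche is released, slides, and ends as a deposit. In the model of Savage and Hutter \cite{SaHu}, taken with isotropic pressure as in Gray et al.\ \cite{GrTaNo}, its height $h\ge0$ and its velocity $\vu$ obey
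\begin{gather}
\partial_t h+\Div(h\vu)=0, \label{i1}\\
\partial_t(h\vu)+\Div(h\vu\otimes\vu)+\Grad(ah^2)=h(\vf-\gamma\vB), \label{i2}\\
\vB=\vN(\vu):=\frac{\vu}{|\vu|}\ \text{ if } \vu\ne0,\qquad |\vB|\le1\ \text{ if }\vu=0. \label{i3}
\end{gather}
Here $a>0$ is a constant, while the friction coefficient $\gamma>0$ and the downslope force $\vf$ are $C^3$ functions on the torus $\Omega=\R^2/\mathbb Z^2$. We prescribe
\begin{equation}\label{i4}
h(0,\cdot)=h_0,\qquad \vu(0,\cdot)=\vu_0 .
\end{equation}
A pile $h>0$ can stay at rest exactly when $|\vf-2a\Grad h|\le\gamma$. Equality corresponds to the \emph{angle of repose}.

A triple $[h,\vu,\vB]$ is a \emph{dissipative weak solution} if it solves (\ref{i1})--(\ref{i4}) in the sense of distributions and, for a.a.\ $t>0$,
\begin{equation}\label{i5}
\int_\Omega\Big[\tfrac12h|\vu|^2+ah^2\Big](t)\dd x+\int_0^t\!\!\int_\Omega h\big(\gamma|\vu|-\vf\cdot\vu\big)\dd x\dd t'
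\le\int_\Omega\Big[\tfrac12h_0|\vu_0|^2+ah_0^2\Big]\dd x .
\end{equation}
A solution is \emph{strong} if $h$ and $\vu$ are Lipschitz in $(t,x)$. Lipschitz regularity is the natural one here, since the acceleration jumps when the material stops.

Gwiazda obtained entropy solutions in one dimension \cite{Gw1} and measure-valued solutions in two \cite{Gw2}. Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FeGwSw} showed that smooth data give rise to infinitely many weak solutions of large energy. They also showed that a strong solution, if there is one, is the only dissipative solution. The latter principle was extended to measure-valued solutions in \cite{GwSwWi}, where the dissipation of momentum is studied as well. It was left open in \cite{FeGwSw} whether solutions of small energy can be unique. The energy inequality alone cannot be expected to settle this. Without friction, admissible solutions may branch after a shock has formed from smooth data \cite{ChKrMaSc}, and they are non-unique for a dense set of data \cite{BoMa}.

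What is missing is an existence theory for strong solutions. The classical theory of Kato \cite{Ka} applies only while $\vu$ stays away from zero, so it describes neither the release nor the deposit. The global results for linear damping, see Sideris et al.\ \cite{SiThWa}, rest on Sobolev estimates of high order, which the kink of $\vu$ at the edge of a dead zone destroys. Apart from special solutions with symmetry, cf.\ \cite{SaHu,ZaPeTaNi}, we know of no construction of two-dimensional strong solutions that stop. We prove the following.
\begin{itemize}
\item \emph{Below the angle of repose the problem is globally well posed for small energy.} Data bounded in $H^s$, $s>2$, with $\vu_0$ small in $L^2$, generate a global strong solution, which stops along a Lipschitz surface $t=\tau(x)$ (Theorem \ref{T1}). Nothing is assumed about the zeros of $\vu_0$, and $h_0$ may vanish.
\item \emph{The same is true for thin layers with large velocity}, provided that blocks sliding independently on the bed do not collide (Theorem \ref{T2}). In both cases the solution is unique among dissipative weak solutions and is stable uniformly in time (Theorem \ref{T3}).
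\item \emph{Slightly above the angle of repose the problem is not locally solvable in the strong class.} There are $C^\infty$ data, arbitrarily close to a uniform layer at rest, with no strong solution on any time interval (Theorem \ref{T4}).
\end{itemize}

The existence proof treats the arrest surface as a spacelike free boundary. It uses an improvement of flatness in the manner of De Giorgi, and the geometry resembles that of the blow-up surfaces of Caffarelli and Friedman \cite{CaFr}. Non-existence occurs because friction turns a smooth velocity into a wave with a kink, which then focuses. The loss of $L^\infty$ bounds by focusing is classical, see Littman \cite{Li}, and Rauch \cite{Ra} transferred linear obstructions of this type to quasilinear systems. Testing the equations next to an undisturbed cone is an idea of Sideris \cite{Si}.

As far as computations are concerned, the first two results identify open sets of data for which the model predicts exactly one deposit, depending Lipschitz continuously on the data.

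\section{Global strong solutions}
\label{G}

Following Makino, Ukai and Kawashima \cite{MaUkKa}, we write $h=r^2/(8a)$, so that $2a\Grad h=\frac12r\Grad r$. For $U=(r,\vu)$ we consider
\begin{equation}\label{G1}
\partial_tr+\vu\cdot\Grad r+\tfrac12r\Div\vu=0,\qquad
\partial_t\vu+\vu\cdot\Grad\vu+\tfrac12r\Grad r=\vf-\gamma\vB,
\end{equation}
together with (\ref{i3}). Every Lipschitz solution of (\ref{G1}) yields a strong solution of (\ref{i1})--(\ref{i3}).

We call $U$ an \emph{arresting solution} if it is Lipschitz on $[0,\infty)\times\Omega$, solves (\ref{G1}) a.e., and there is a Lipschitz function $\tau:\Omega\to[0,\infty)$ such that
\[
\vu(t,x)\neq0\quad\text{if and only if}\quad t<\tau(x).
\]
For $t\ge\tau(x)$ the height then equals a fixed \emph{deposit} $h_\infty(x)$.

\begin{Theorem}\label{T1}
Let $s>2$, $M\ge1$, $\nu>0$. There is $\delta=\delta(s,M,\nu)>0$ with the following property. Suppose that $U_0=(r_0,\vu_0)$ and
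\[
\|\vf\|_{C^3}+\|\gamma\|_{C^3}+\|U_0\|_{H^s}\le M,\qquad |\vf-2a\Grad h_0|\le\gamma-4\nu,\qquad\|\vu_0\|_{L^2}\le\delta .
\]
Then (\ref{G1}) has an arresting solution with data $U_0$, and
\[
\frac{|\vu_0(x)|}{3\gamma(x)}\le\tau(x)\le\frac{|\vu_0(x)|}{\nu}.
\]
\end{Theorem}

To state the result for large velocities, assume $|\vf|<\gamma$ and let $\Ov\vu_0\in C^3(\Omega;\R^2)$. The \emph{sliding block} issued from $y\in\R^2$ solves
\begin{equation}\label{G2}
\dot\vX=\vV,\qquad\dot\vV=\vf(\vX)-\gamma(\vX)\vN(\vV),\qquad(\vX,\vV)(0,y)=(y,\Ov\vu_0(y))
\end{equation}
until $\vV$ vanishes, and stays at rest afterwards.

\begin{Theorem}\label{T2}
Let $s>2$ and $|\vf|<\gamma$ in $\Omega$. Suppose that for some $c>0$
\begin{equation}\label{G3}
|\vX(t,y)-\vX(t,y')|\ge c|y-y'|\quad\text{for all }t\ge0,\ y,y'\in\R^2 .
\end{equation}
Then every $U_0$ in an $H^s$-neighbourhood of $(0,\Ov\vu_0)$ generates an arresting solution, with uniformly bounded Lipschitz constant and arrest time. In particular, this applies to the data $[h_0,\Ov\vu_0]$ whenever $\sqrt{h_0}\in H^s$ and $a$ is small enough.
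\end{Theorem}

Since $a$ is proportional to the aspect ratio of the avalanche, small $a$ is the regime in which the model is derived.

The rest of the section contains the proofs. A point with speed $\ell$ stops after a time of order $\ell$. At that scale the flow is close to a rigid motion, and the classical theory follows it until the speed has dropped by a fixed factor. This step must be repeated infinitely often, and the gradient is invariant under the rescaling. The task is to show that the errors are summable.

\subsection{Preliminaries}

We may assume $2<s<3$ and put $\alpha=s-2$. Functions on $\Omega$ are viewed as periodic functions on $\R^2$. Where $\vu\ne0$, system (\ref{G1}) reads
\[
\partial_tU+A_j(U)\partial_jU=G(x,U):=\big(0,\ \vf(x)-\gamma(x)\vN(\vu)\big).
\]
The matrices $A_j(U)$ are symmetric and linear in $U$. The maximal wave speed is $|\vu|+|r|/2$. We put $e_0=(1,0,0)$ and use four standard facts.

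\emph{Scaling.} For $L>0$, the function
\begin{equation}\label{G4}
L^{-1}U(Lt,L^2x)
\end{equation}
solves (\ref{G1}) with coefficients $\vf(L^2x)$, $\gamma(L^2x)$. The values of $r\Grad r$ are unchanged.

\emph{Uniqueness in cones.} As (\ref{i3}) is monotone, the difference $Z$ of two Lipschitz solutions $U$, $U'$ satisfies $\partial_t|Z|^2+\partial_j(A_j(U)Z\cdot Z)\le C|Z|^2$. Hence, if the wave speed of $U$ is at most $1$ in a cone $\{t\ge t_0,\ |x-x_0|\le t_1-t\}$ and $Z=0$ on its base, then $Z=0$ in the cone. The same holds for linear symmetric systems.

\emph{Sobolev estimates} (see \cite{Ka} and \cite[Chapter 4]{BaChDa}). Let $\mathcal A_j$ be symmetric matrices that differ from constant ones by elements of $C([0,T];H^s)$. Then the system $\partial_tW+\mathcal A_j\partial_jW=\mathcal F$ on the plane or on a torus is well posed in $H^\sigma$, $0\le\sigma\le s$, and
\begin{equation}\label{G5}
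\frac12\frac{\rm d}{{\rm d}t}\|W\|^2_{H^\sigma}\le C\|\Grad\mathcal A\|_{H^{s-1}}\|W\|_{H^\sigma}^2+\langle\mathcal F,W\rangle_{H^\sigma}.
\end{equation}
Quasilinear symmetric systems have local solutions in $C([0,T];H^s)$. These persist while the $H^s$ norm is bounded and the values stay away from the singularities of the nonlinearity. In particular, on a given bounded time interval, perturbing the zero solution by data and sources of small size $\ep$ in $H^s$ produces a solution of size $C\ep$.

\emph{Scaled norms.} Put $R=1/\nu$ and $\|g\|_\ell=\|g(\ell\,\cdot)\|_{H^{s-1}(B_R)}$. Then
\begin{equation}\label{G6}
|g(0)|\le C\|g\|_\ell,\qquad \|g-g(0)\|_{\theta\ell}\le C\theta^\alpha\|g\|_\ell\quad\text{for }0<\theta\le1 .
\end{equation}
This follows from the embeddings $H^{1+\alpha}\subset C^\alpha\cap W^{1,2/(1-\alpha)}$ and the scaling of the Gagliardo seminorm of $\Grad g$. We use the same notation for discs with other centres.

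\subsection{Improvement of flatness}

Consider a state $U$ at a fixed time, with $\ell=|\vu|_{x=0}>0$ and $U\in H^s(B_{R\ell})$, and let $\partial_tU$ be given by the equation. For $p,b\in\R^2$ we define the \emph{flatness} and the \emph{excess} by
\[
\Phi=\ell+|p|+\sum_{j}\|\partial_jU-b_je_0\|_\ell,\qquad
E=\sum_j\|\partial_jU+p_j\partial_tU-b_je_0\|_\ell .
\]
One should think of $p$ and $b$ as the current approximations to the slope of the arrest surface and to the gradient of $r$ along it.

\begin{Lemma}\label{L1}
Let $\|\vf\|_{C^3},\|\gamma\|_{C^3}\le M$. There are $\theta\in(0,\frac14]$, $\Phi_*>0$ and $C_*$, depending only on $s,M,\nu$, such that the following holds. Suppose that at $t=0$, with $r_*=r(0,0)$,
\begin{equation}\label{G7}
|r_*|\le\tfrac32,\qquad|b|\le2M,\qquad|\vf(0)-\tfrac12r_*b|\le\gamma(0)-2\nu,\qquad\Phi\le\Phi_* .
\end{equation}
Then there are $t'\in(0,R\ell/2]$ and a $C^1$ solution in $\{0\le t\le t',\ |x|\le R\ell-t\}$, with wave speed less than $1$ and $\vu\ne0$, such that
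\begin{equation}\label{G8}
\sum_j|\partial_jU-b_je_0|+|\partial_tr|\le C_*\Phi,\qquad|\partial_t\vu|\le3\gamma(0),\qquad\partial_t|\vu|\le-\nu .
\end{equation}
Moreover $|\vu(t',0)|=\theta\ell$ and $U(t')\in H^s(B_{R\theta\ell})$. For suitable $p',b'$, the excess and the flatness at time $t'$ satisfy
\begin{equation}\label{G9}
E'\le\tfrac12E+C_*\ell,\qquad|p'-p|+|b'-b|\le C_*(E+\ell),\qquad\Phi'\le C_*(E'+|p'|+\ell).
\end{equation}
\end{Lemma}

\begin{proof}
Constants $C$ are independent of $\theta$, while $C_\theta$ may depend on it. We choose $\Phi_*$ after $\theta$, so $C_\theta\Phi$ is as small as we wish.

\emph{Step 1: the rigid motion.} The function $\widetilde U(t,x)=(U(\ell t,\ell x)-r_*e_0)/\ell$ has to solve
\begin{equation}\label{G10}
\partial_t\widetilde U+A_j(r_*e_0+\ell\widetilde U)\partial_j\widetilde U=G(\ell x,\widetilde U).
\end{equation}
For $\ell=0$ this equation has the solution $\Ov U=(b\cdot x,\vV(t))$, where, with $\gamma_0=\gamma(0)$,
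\[
\dot\vV=\vf(0)-\tfrac12r_*b-\gamma_0\vN(\vV),\qquad\vV(0)=\widetilde\vu(0,0),\qquad|\vV(0)|=1 .
\]
By (\ref{G7}),
\begin{equation}\label{G11}
2\nu\le-\frac{\rm d}{{\rm d}t}|\vV|\le|\dot\vV|\le2\gamma_0 .
\end{equation}
Thus $|\vV(T)|=\theta/2$ for some $T\le R/2$.

\emph{Step 2: existence.} At $t=0$, the difference $Z=\widetilde U-\Ov U$ vanishes at the origin and has norm at most $C\Phi$ in $H^s(B_R)$. Extend it to $\R^2$ with a comparable norm. Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $B_R$, put $\mathcal A_j=A_j(r_*e_0+\ell\chi\Ov U+\ell Z)$, and solve in the whole plane
\begin{align*}
\partial_tZ+\mathcal A_j\partial_jZ={}&G(0,\Ov U+Z)-G(0,\Ov U)\\
&+\chi\big[G(\ell x,\Ov U+Z)-G(0,\Ov U+Z)-\ell b_jA_j(\Ov U+Z)e_0\big].
\end{align*}
For small $Z$, the second line is bounded by $C_\theta\ell$ in $H^s$. Hence the solution exists on $[0,T]$, and
\begin{equation}\label{G12}
\|Z\|_{H^s}+\|\partial_tZ\|_{H^{s-1}}\le C_\theta\Phi .
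\end{equation}
Now $\widetilde U=\Ov U+Z$ solves (\ref{G10}) in $[0,T]\times B_R$, and (\ref{G8}) follows from (\ref{G11}), (\ref{G12}). There is a unique $T'<T$ with $|\widetilde\vu(T',0)|=\theta$, and $|\vV(T')|\le2\theta$. We set $t'=\ell T'$.

\emph{Step 3: a bound uniform in $\theta$.} Fix $j$ and put $W=\partial_j\widetilde U+p_j\partial_t\widetilde U-b_je_0$. We differentiate (\ref{G10}) and use $G_Ue_0=0$. In $B_R$ this gives
\begin{equation}\label{G13}
\partial_tW+\mathcal A_i\partial_iW=G_U(0,\Ov U+Z)W+\mathcal R,\qquad\|\mathcal R\|_{H^{s-1}(\R^2)}\le C_\theta\ell .
\end{equation}
Here $\mathcal R$ is $\chi$ times the terms of order $\ell$, which contain at most first derivatives of $\widetilde U$.

Extend $W(0)$ from $B_R$ to $\R^2$ with $H^{s-1}$ norm at most $CE$, and solve the linear system (\ref{G13}) in the whole plane. The result agrees with $W$ for $|x|\le R-t$, and we still call it $W$. The matrix
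\[
G_U(0,\Ov U)=-\operatorname{diag}\big(0,\gamma_0\vN'(\vV)\big),\qquad\vN'(\vV)=\frac{\mathbb I-\vN(\vV)\otimes\vN(\vV)}{|\vV|},
\]
is large, but it is non-positive and independent of $x$. It may therefore be dropped in (\ref{G5}). All coefficients that depend on $x$ have norm at most $C_\theta\Phi$ in $H^s$. Consequently,
\begin{equation}\label{G14}
\sup_{[0,T]}\big(\|W\|_{H^{s-1}}+\|\mathcal R\|_{H^{s-1}}\big)\le m:=CE+C_\theta\ell .
\end{equation}

\emph{Step 4: decay of the transversal part.} Let $\vc w(t)$ be the value at $x=0$ of the velocity component of $W(t)$, mollified in space at the scale $\theta^{1/4}$. By (\ref{G13}), (\ref{G14}),
\[
\dot{\vc w}=-\gamma_0\vN'(\vV)\vc w+\vc g,\qquad|\vc g|\le Cm\theta^{-1/4}.
\]
The vector $\dot\vV$ solves the same equation with $\vc g=0$, and $\operatorname{tr}\vN'(\vV)=1/|\vV|$. So the Wronskian $z=\det(\dot\vV,\vc w)$ obeys
\[
\dot z=-\frac{\gamma_0}{|\vV|}z+\det(\dot\vV,\vc g).
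\]
By (\ref{G11}), $\frac{\rm d}{{\rm d}t}\big(|z||\vV|^{-1/2}\big)\le C|\vc g||\vV|^{-1/2}$ and $\int_0^T|\vV|^{-1/2}\dd t\le C$. Hence $|z(T')|\le Cm\theta^{1/4}$.

Recall that $|\dot\vV|\ge2\nu$, and note that the mollification changes $W$ by at most $Cm\theta^{\alpha/4}$. Thus there are numbers $\pi_j,\beta_j$, bounded by $Cm$, with
\[
\big|W(T',0)-\pi_j(0,\dot\vV(T'))-\beta_je_0\big|\le Cm\theta^{\alpha/4}.
\]

\emph{Step 5: the new slopes.} Put $p'=p-\pi$ and $b'=b+\beta$. Then $W$ is replaced by $W'=W-\pi_j\partial_t\widetilde U-\beta_je_0$, where $\partial_t\widetilde U=(0,\dot\vV)+\partial_tZ$. From Step 4, (\ref{G6}), (\ref{G12}) and (\ref{G14}),
\[
E'\le Cm\big(\theta^{\alpha/4}+C_\theta\Phi\big).
\]
Choosing first $\theta$ and then $\Phi_*$ small gives the first two inequalities in (\ref{G9}). The third follows from $\partial_j\widetilde U-b_j'e_0=W'-p_j'\partial_t\widetilde U$ and $\|\partial_t\widetilde U(T')\|_\theta\le C$.
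\end{proof}

\subsection{Arrest at a single point}

\begin{Proposition}\label{P1}
Let $\|\vf\|_{C^3},\|\gamma\|_{C^3}\le M$. There is $\ep_0=\ep_0(s,M,\nu)>0$ with the following property. Let data $U$ be given near $x_0$ at a time $t_0$. Put $\ell=|\vu(x_0)|$ and $b=\Grad r(x_0)$, and suppose that $\ell>0$ and
\begin{equation}\label{G15}
\begin{gathered}
|r(x_0)|\le1,\qquad|b|\le M,\qquad|\vf(x_0)-\tfrac12r(x_0)b|\le\gamma(x_0)-4\nu,\\
\ell+\sum_j\|\partial_jU-b_je_0\|_\ell\le\ep_0,
\end{gathered}
\end{equation}
the norms being centred at $x_0$. Then there are $\tau$ with $\ell/(3\gamma(x_0))\le\tau-t_0\le R\ell$ and a $C^1$ solution in the cone
\[
K=\{t\ge t_0,\ |x-x_0|<\tau-t\}.
\]
In $K$ we have $\vu\ne0$, the wave speed is less than $1$, and $|\nabla_{t,x}U|\le C(s,M,\nu)$. On the axis $x=x_0$ we have $\vu\to0$ as $t\nearrow\tau$, and
\begin{equation}\label{G16}
\big|\vf-\tfrac12r(\Grad r+q\,\partial_tr)\big|\le\gamma\quad\text{for all }q\in\R^2,\ |q|\le1 .
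\end{equation}
\end{Proposition}

\begin{proof}
Let $x_0=0$. We iterate Lemma \ref{L1}, starting from $p_0=0$ and $b_0=b$. This gives times $t_n$ with $|\vu(t_n,0)|=\ell_n=\theta^n\ell$. As long as the iteration runs, (\ref{G8}) and (\ref{G9}) yield
\[
E_n\le C2^{-n}\ep_0,\qquad|p_n|+|b_n-b|+\Phi_n+|r(t_n,0)-r(t_0,0)|\le C\ep_0,
\]
with $C$ independent of $n$. For small $\ep_0$, condition (\ref{G7}) therefore persists, and the iteration never stops.

By (\ref{G8}), $t_n\nearrow\tau$ with $\ell_n/(3\gamma(0))\le\tau-t_n\le R\ell_n$. Hence the part of $K$ between $t_n$ and $t_{n+1}$ lies in the domain of the $n$-th solution. Finally, $|r-r(t_0,0)|+|\Grad r-b|+|\partial_tr|\le C\ep_0$ on the axis, which gives (\ref{G16}).
\end{proof}

\subsection{The arrest surface and the deposit}

Call $D\subset[0,\infty)\times\R^2$ a \emph{past set} if, together with $(t,x)$, it contains all $(t',x')$ with $0\le t'\le t-|x-x'|$. In the next lemma all objects are periodic in $x$.

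\begin{Lemma}\label{L2}
Let $U_0\in H^s$, and let $D$ be a relatively open past set, possibly empty. Let $U$ be a $C^1$ solution in $D$ with data $U_0$, with bounded derivatives and $\vu\ne0$. Suppose there is a bounded function $t_0(x)\ge0$ such that every $x$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $t_0(x)=0$, $\vu_0(x)=0$, and $|\vf-\frac12r_0\Grad r_0|\le\gamma$ at $x$;
\item[(b)] $t_0(x)=0$, and Proposition \ref{P1} applies to $U_0$ at $x$;
\item[(c)] $t_0(x)>0$, Proposition \ref{P1} applies to $U(t_0(x))$ at $x$, and $\{t_0(x)\}\times B_{R\ell}(x)\subset D$.
\end{enumerate}
Then there is an arresting solution with data $U_0$. Its arrest time is $\tau(x)=0$ in case (a), and is given by Proposition \ref{P1} otherwise.
\end{Lemma}

\begin{proof}
In cases (b) and (c), let $U_x$ be the solution in the cone $K_x$. By uniqueness in cones, $U_x=U$ in $K_x\cap D$. Suppose $t_0(x)\le t_0(x')$. Then $U_x$ and $U_{x'}$ agree on the part of the base of $K_{x'}$ that lies in $K_x$, since there both equal $U$ or $U_0$. Hence they agree in $K_x\cap K_{x'}$.

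We thus obtain a $C^1$ solution $U$, with bounded derivatives and $\vu\ne0$, on the relatively open past set $\mathcal M=D\cup\bigcup_xK_x$. This set contains $(t,x)$ for $t<\tau(x)$. It does not contain $(\tau(x),x)$, because $\vu$ would vanish there. Therefore $\mathcal M=\{0\le t<\tau(x)\}$. As $\mathcal M$ is a past set, $\tau$ is Lipschitz with constant $1$.

For $0<\ep<1$ put $U^\ep(t,x)=U(\min\{t,(1-\ep)\tau(x)\},x)$, with $U(0,\cdot)=U_0$. The function $U^\ep-U_0$ is bounded by $C\tau(x)$ and has a uniformly bounded gradient where $\tau>0$. So the $U^\ep$ are uniformly Lipschitz. As $\ep\to0$ they converge uniformly to a Lipschitz extension of $U$, which equals $(r_\infty(x),0)$ for $t\ge\tau(x)$.

It remains to check that friction can hold the deposit, that is,
\begin{equation}\label{G17}
|\vf-\tfrac14\Grad r_\infty^2|\le\gamma\quad\text{a.e.}
\end{equation}
On $\{\tau=0\}$ we have $\Grad r_\infty=\Grad r_0$ a.e., and (a) applies. For a.e.\ $x$ with $\tau(x)>0$, estimate (\ref{G16}) with $q=(1-\ep)\Grad\tau$ shows that the function $r((1-\ep)\tau(x),x)$ satisfies (\ref{G17}) at $x$ once $\ep$ is small. The constraint is convex in $\Grad r^2$, so it passes to the weak-$*$ limit. Hence (\ref{G1}) holds for $t>\tau(x)$ with $\vB=(\vf-\frac14\Grad r_\infty^2)/\gamma$.
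\end{proof}

\subsection{Proof of Theorem \ref{T1}}

After the scaling (\ref{G4}) with $L=L(s,M)$, and after enlarging $M$, we have $|r_0|\le1$. By interpolation, $\|\vu_0\|_{C^1}\to0$ as $\delta\to0$, uniformly over the admissible data. If $\ell=|\vu_0(x)|>0$, then (\ref{G6}) gives
\[
\sum_j\|\partial_jU_0-\partial_jr_0(x)e_0\|_\ell\le C|\Grad\vu_0(x)|+C\ell^\alpha .
\]
Thus (\ref{G15}) holds for small $\delta$, and Lemma \ref{L2} applies with $D=\emptyset$. The bounds on $\tau$ are invariant under (\ref{G4}). \qed

\subsection{Proof of Theorem \ref{T2}}

Choose $\nu>0$ with $|\vf|\le\gamma-5\nu$. The speed of a moving block decreases at a rate of at least $5\nu$, so all blocks stop before some time $T$. By the monotonicity of (\ref{i3}), the pair $(\vX,\vV)$ is Lipschitz in $(t,y)$. By (\ref{G3}), the field $\Ov\vu=\vV\circ\vX^{-1}$ is Lipschitz as well, and $\Ov U=(0,\Ov\vu)$ solves (\ref{G1}). We claim that
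\begin{equation}\label{G18}
|\Grad^k\Ov\vu|\le C|\Ov\vu|^{1-k}\quad\text{where }\Ov\vu\ne0,\qquad k=1,2,3 .
\end{equation}
Indeed, suppose that $|\nabla_y^i\vX|+|\nabla_y^i\vV|\le C|\vV|^{1-i}$ for $1\le i<k$, where $k\in\{2,3\}$. Differentiating (\ref{G2}), we get
\[
\partial_t\nabla_y^k\vV=-\gamma\vN'(\vV)\nabla_y^k\vV+O\big(|\nabla_y^k\vX|+|\vV|^{-k}\big).
\]
Since $\vN'\ge0$ and $\int_0^t|\vV|^{-k}\le C|\vV(t)|^{1-k}$, the bound follows for $i=k$. The chain rule gives (\ref{G18}).

We now apply the scaling (\ref{G4}) with a small $L$ and keep the notation. With $C$ independent of $L$,
\begin{equation}\label{G19}
|\Grad^k\Ov\vu|\le CL^k|\Ov\vu|^{1-k},\qquad|\Grad^k\Ov\vu_0|\le CL,\qquad k=1,2,3 .
\end{equation}
Where $0<|\Ov\vu|\le1$ we have $\partial_t|\Ov\vu|+|\Grad\Ov\vu|\le-5\nu+CL<0$. Hence $D=\{|\Ov\vu|>L\}$ is a past set.

Let $\chi$ be a smooth function of $|\Ov\vu|$, equal to $1$ for $|\Ov\vu|\ge L$ and to $0$ for $|\Ov\vu|\le L/2$. Consider on the rescaled torus
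\[
\partial_tZ+A_j(\chi\Ov U+Z)\partial_jZ+A_j(Z)\partial_j(\chi\Ov U)=\chi\big[G(x,\Ov U+Z)-G(x,\Ov U)\big],\qquad Z(0)=U_0-\Ov U(0).
\]
The coefficients are $C^3$ in $x$, and $Z=0$ is a solution. So for fixed $L$ and $Z(0)$ small in $H^s$, there is a solution up to the time when all blocks have stopped, with $\|Z\|_{H^s}\le L^2$. Then $U=\Ov U+Z$ solves (\ref{G1}) in $D$, and $\vu\ne0$ there.

Let $t_0(x)$ be the first time at which $|\Ov\vu(t,x)|\le2L$. Then $\ell=|\vu(t_0(x),x)|\le3L$. If $t_0(x)>0$, then $|\Ov\vu|\ge2L-CL^2>L$ on $\{t_0(x)\}\times B_{R\ell}(x)$. Whenever $\ell>0$, estimates (\ref{G19}) and (\ref{G6}) give $\|\Grad U(t_0(x))\|_\ell\le CL$. Also $|r|+|\Grad r|\le CL^2$. If $L$ was fixed small enough, every $x$ falls under one of the cases (a)--(c), and Lemma \ref{L2} completes the proof. \qed

\section{Dissipative solutions}
\label{D}

A strong solution satisfies (\ref{i5}) with equality. We now compare it with an arbitrary dissipative solution. The argument is the relative energy method of Dafermos \cite{Daf}, applied as in \cite{FeGwSw}. We repeat it because our strong solutions may contain vacuum.

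\begin{Theorem}\label{T3}
Let $[h,\vu,\vB]$ be a solution given by Theorem \ref{T1} or Theorem \ref{T2}. Let $[\tilde h,\tilde\vu,\tilde\vB]$ be any dissipative weak solution with finite energy data. Put
\[
\mathcal E(t)=\int_\Omega\Big[\tfrac12\tilde h|\tilde\vu-\vu|^2+a(\tilde h-h)^2\Big](t)\dd x .
\]
Then $\mathcal E(t)\le C\mathcal E(0)$ for a.a.\ $t>0$, where $C$ depends only on $\vu$. In particular, for these data the height and the momentum of a dissipative weak solution are unique, and the deposit depends Lipschitz continuously on $[h_0,\vu_0]$ in $L^2$.
\end{Theorem}

\begin{proof}
Test the momentum equation of the weak solution with $\vu$, and its continuity equation with $\frac12|\vu|^2-2ah$. Lipschitz test functions are allowed, since all fluxes are integrable. By (\ref{G1}),
\[
\partial_t\vu+\vu\cdot\Grad\vu+2a\Grad h=\vf-\gamma\vB
\]
holds a.e., including the set where $h=0$. Combining these relations with (\ref{i1}) for $[h,\vu]$ and (\ref{i5}) for $[\tilde h,\tilde\vu]$, we get
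\begin{multline*}
\mathcal E(t)+\int_0^t\!\!\int_\Omega\gamma\tilde h(\tilde\vB-\vB)\cdot(\tilde\vu-\vu)\dd x\dd t'\\
\le\mathcal E(0)-\int_0^t\!\!\int_\Omega\Big[\tilde h(\tilde\vu-\vu)\otimes(\tilde\vu-\vu):\Grad\vu+a(\tilde h-h)^2\Div\vu\Big]\dd x\dd t' .
\end{multline*}
The friction term is non-negative. Gronwall's lemma gives the claim with $C=\exp\big(2\int_0^\infty\|\Grad\vu\|_{L^\infty}\dd t\big)$, which is finite because $\vu=0$ for $t\ge\max\tau$.
\end{proof}

\section{Non-existence of strong solutions}
\label{N}

We turn to a uniform layer on a plane that is slightly too steep to hold it. We normalize $a=\frac12$, take $\gamma>0$ constant, and put $\vf=(\gamma+\mu)\ve_1$ with $\mu>0$. The layer released from rest is the smooth solution $h=1$, $\vu=\mu t\ve_1$.

\begin{Theorem}\label{T4}
Let $0<\mu\le\gamma/20$. For every $k\in\mathbb N$ and $\ep>0$ there are $h_0,\vu_0\in C^\infty(\Omega)$ with
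\[
\|h_0-1\|_{C^k}+\|\vu_0\|_{C^k}<\ep
\]
such that (\ref{i1})--(\ref{i4}) has no strong solution on $[0,T]\times\Omega$ for any $T>0$.
\end{Theorem}

We pass to the coordinate $x-\frac12\mu t^2\ve_1$ and write $h=1+\eta$, $\vu=\mu t\ve_1+\vv$. Then $P=(\eta,\vv)$, with the norm $|P|=|\eta|+|\vv|$, solves
\begin{equation}\label{N1}
\partial_t\eta+\Div(h\vv)=0,\qquad\partial_t\vv+\vv\cdot\Grad\vv+\Grad\eta=\gamma(\ve_1-\vB)
\end{equation}
as long as $h>0$. Here $\vB$ is related to $\mu t\ve_1+\vv$ by (\ref{i3}).

\begin{Proposition}\label{P2}
Fix $0<\ell<1$. There are data $P_0^\delta\in C_c^\infty(B_{5\ell})$, tending to $0$ in $C^\infty$ as $\delta\to0$, with the following property. For small $\delta>0$, system (\ref{N1}) has no solution in $[0,\ell]\times B_{4\ell}$ with data $P_0^\delta$ and Lipschitz constant at most $1/(4\ell)$.
\end{Proposition}

Theorem \ref{T4} follows at once. Take disjoint discs of radii $5\ell_n\to0$ in $\Omega$. On the $n$-th disc place data from Proposition \ref{P2} with $C^{k+n}$ norm less than $2^{-n-1}\ep$. The sum is smooth, and a strong solution would contradict the proposition for large $n$.

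To prove the proposition, we choose an initial velocity that changes sign across the circle $|x|=\ell$. Inside the circle, friction absorbs it almost without trace. Outside, friction converts it into a wave with a kink, which focuses at time $\ell$. From now on constants may depend on $\ell,\gamma,\mu$, but not on $\delta$. We put $\kappa=\gamma/\mu\ge20$.

\subsection{Two sliding blocks}

Let $\mathcal S^k$ denote the class of smooth functions $g(\xi,x)$ on $[0,\infty)\times\R^2$ such that $|\partial_\xi^i\Grad^jg|\le C_{ij}(1+\xi)^{-k-i}$ for all $i,j$, locally uniformly in $x$.

Fix a unit vector $\ve$ with $\vf\cdot\ve=-\gamma$, and let $\vV^\pm(\xi)$ solve
\[
\dot\vV=\vf-\gamma\vN(\vV),\qquad\vV^\pm(0)=\pm\ve .
\]
The quantity $\gamma|\vV|+\vf\cdot\vV$ has the constant derivative $|\vf|^2-\gamma^2$. Therefore
\begin{equation}\label{N2}
\gamma|\vV^\pm|+\vf\cdot\vV^\pm=(|\vf|+\gamma)(\mu\xi+\beta^\pm),\qquad\beta^+=0,\quad\beta^-=\beta:=\frac{2\gamma}{|\vf|+\gamma}.
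\end{equation}
In particular $|\vV^\pm|\ge c(1+\xi)$. Next, $\dot V_1\ge\mu$ and $\dot V_2=-\gamma V_2/|\vV|$. For large $\xi$, identity (\ref{N2}) thus gives $V_1^\pm=\mu\xi+\beta^\pm+O(|V_2^\pm|^2/\xi)$. It follows that $\gamma/|\vV^\pm|=\kappa/\xi+O(\xi^{-2})$ and $V_2^\pm=O(\xi^{-\kappa})$. Differentiating the equation repeatedly, we conclude that
\begin{equation}\label{N3}
\vV^\pm-(\mu\xi+\beta^\pm)\ve_1\in\mathcal S^\kappa .
\end{equation}

\subsection{The initial data}

Put
\[
\phi=\frac{\ell^2-|x|^2}{2\ell},\qquad\sigma=\delta\phi,\qquad\sigma_\pm=\max\{\pm\sigma,0\}.
\]
Where $\sigma>0$, we look for a solution of the form $P=\sigma\,(H,\vW)(t/\sigma,x)$. The operator $\mathcal D=\Grad\phi\,(1-\xi\partial_\xi)+\phi\Grad$ preserves each $\mathcal S^k$, and (\ref{N1}) becomes
\begin{align*}
\partial_\xi H+\delta\,\mathcal D\cdot\vW+\delta^2\phi\,(H\,\mathcal D\cdot\vW+\vW\cdot\mathcal DH)&=0,\\
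\partial_\xi\vW+\delta\,\mathcal DH+\delta^2\phi\,(\vW\cdot\mathcal D)\vW&=\gamma\big(\ve_1-\vN(\mu\xi\ve_1+\vW)\big).
\end{align*}
These equations make sense for all $x\in\R^2$. We solve them up to $O(\delta^{10})$ by a sum $\sum_{n=0}^9\delta^n(H_n,\vW_n)$ with $(H_n,\vW_n)\in\mathcal S^{\kappa-n}$.

Take $H_0=0$ and $\vW_0=\vV^+-\mu\xi\ve_1$. For $n\ge1$ we have to solve
\[
\partial_\xi H_n=R_n,\qquad\partial_\xi\vW_n+\gamma\vN'(\vV^+)\vW_n=\vc R_n,
\]
where $R_n,\vc R_n\in\mathcal S^{\kappa-n+1}$ are determined by the previous terms. We set $H_n=-\int_\xi^\infty R_n$. For the second equation put
\[
\vc k=\vf+\gamma\vN(\vV^+),\qquad z_1=\vc k\cdot\vW_n,\qquad z_2=\det(\dot\vV^+,\vW_n).
\]
Since $\vc k\cdot\dot\vV^+=|\vf|^2-\gamma^2\ne0$, the map $\vW_n\mapsto(z_1,z_2)$ has a uniformly bounded inverse. A direct computation gives
\[
\partial_\xi z_1=\vc k\cdot\vc R_n,\qquad\partial_\xi z_2=-\frac{\gamma}{|\vV^+|}z_2+\det(\dot\vV^+,\vc R_n).
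\]
We choose $z_1(\infty)=0$ and $z_2(0)=0$. Then $z_1$, $z_2$ and their $x$-derivatives are $O(\xi^{n-\kappa})$. The equation itself bounds the $\xi$-derivatives, so $\vW_n\in\mathcal S^{\kappa-n}$.

Now define
\[
P^a=\sigma\sum_{n=0}^9\delta^n(H_n,\vW_n)(t/\sigma,x)\ \text{ for }|x|<\ell,\qquad P^a=0\ \text{ for }|x|\ge\ell .
\]
The functions $P^a$ are uniformly Lipschitz. They solve (\ref{N1}) with a residual $O(\delta^{10})$ in $L^\infty$, and
\begin{equation}\label{N4}
|P^a|\le C\sigma(1+t/\sigma)^{-10}\quad\text{for }|x|<\ell .
\end{equation}
As data we take the smooth function $\sigma\sum_n\delta^n(H_n,\vW_n)(0,x)$, multiplied by a fixed cut-off in $C_c^\infty(B_{5\ell})$ that equals $1$ on $B_{4\ell}$. Thus
\begin{equation}\label{N5}
P_0^\delta=P^a(0)\ \text{ in }B_\ell,\qquad P_0^\delta=(0,\sigma\ve)+O(\delta|\sigma|)\ \text{ in }B_{4\ell}.
\end{equation}

\subsection{Energy estimates}

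Suppose that, for arbitrarily small $\delta$, there is a solution $P$ of the kind excluded in Proposition \ref{P2}. Then $|P|\le\frac12$. We introduce
\[
Y=\delta^3,\qquad t_0=\delta^{1/2}Y,\qquad y=|x|+t-\ell,\qquad w=(1+y_+/Y)^{-6},
\]
and the set $S_t=\{x\in B_{2\ell}:\ y\ge-Y\}$. If $y\ge-Y$, then $\sigma\le\delta(t+Y)$. Treating $t\le Y$ and $t\ge Y$ separately in (\ref{N4}), we find
\begin{equation}\label{N6}
|P^a|\le C\delta Y\quad\text{for }y\ge-Y .
\end{equation}

\begin{Lemma}\label{L3}
For small $\delta$,
\begin{align}
\int_{S_t}w|P|^2\dd x&\le C\delta^2Y^3\quad\text{for }0\le t\le\ell,\label{N7}\\
\int_{S_{t_0}}w\,\big|P(t_0)-(0,\beta\sigma_-\ve_1)\big|^2\dd x&\le C\delta^3Y^3.\label{N8}
\end{align}
\end{Lemma}

\begin{proof}
Let $P'=(\eta',\vv')$ be uniformly Lipschitz and solve (\ref{N1}) with a residual $\mathcal R$. Put
\[
e=|\eta-\eta'|^2+h|\vv-\vv'|^2,\qquad\vc q=e\vv+2h(\eta-\eta')(\vv-\vv').
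\]
Subtracting the equations and using the monotonicity of (\ref{i3}), we obtain
\begin{equation}\label{N9}
\partial_te+\Div\vc q\le Ce+C|\mathcal R|\sqrt e,\qquad|\vc q|\le(1+|P|)e .
\end{equation}
We apply this three times.

\emph{Step 1: the inner cone.} Take $P'=P^a$ and $K=\{t\ge0,\ |x|\le\ell-(1+Y)t\}$. We claim that $|P|<Y$ on the lateral boundary of $K$. This holds at $t=0$. As long as it holds, (\ref{N9}) and (\ref{N5}) give $\int e\dd x\le C\delta^{20}$ on the time slices of $K$.

Every point of $K$ lies within distance $C\delta^5$ of a disc of radius $\delta^5$ contained in the same or an earlier slice. By the Lipschitz bounds, $|P-P^a|\le C\delta^5$. In view of (\ref{N6}), we get $|P|\le C\delta Y$ on the lateral boundary, and the claim follows by continuity. Using the Lipschitz bound once more,
\begin{equation}\label{N10}
|P|\le C(Y+y)\quad\text{for }y\ge0,\ 0\le t\le\ell .
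\end{equation}

\emph{Step 2: proof of (\ref{N7}).} Keep $P'=P^a$. Since $\partial_tw=-|\Grad w|$, estimate (\ref{N10}) yields
\[
\partial_tw+(1+|P|)|\Grad w|\le Cw .
\]
Multiply (\ref{N9}) by $w$ and integrate over $B_{4\ell-2t}$. The boundary term has a good sign, because $|\vc q|\le2e$. At $t=0$ we have $e\le C\delta^2y_+^2$. Hence $\int we\dd x\le C(\delta^2Y^3+\delta^{20})$ for all $t\le\ell$, and (\ref{N6}) gives (\ref{N7}).

\emph{Step 3: proof of (\ref{N8}).} Take $P'=\big(0,\ |\sigma|\vV^\pm(t/|\sigma|)-\mu t\ve_1\big)$, where $\pm$ is the sign of $\sigma$. By (\ref{N3}), $|\Grad P'|\le C\delta$, so $|\mathcal R|\le C\delta$. By (\ref{N5}), $|P-P'|\le C\delta|\sigma|$ at $t=0$.

We use the weight $w_1=(1+\big||x|-\ell\big|/Y)^{-6}$. It satisfies $|\Grad w_1|\le Cw_1/Y$, which is harmless for $t\le t_0\le Y$. From (\ref{N9}),
\[
\Big(\int_{B_{2\ell}}w_1e(t_0)\dd x\Big)^{1/2}\le C\big(\delta^2Y^{3/2}+\delta t_0Y^{1/2}\big)\le C\delta^{3/2}Y^{3/2}.
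\]
Moreover, (\ref{N3}) gives $|P'(t_0)-(0,\beta\sigma_-\ve_1)|\le C\sigma^2/t_0$, and $\int_{B_{2\ell}}w_1\sigma^4t_0^{-2}\dd x\le C\delta^3Y^3$. Since $w\le Cw_1$ on $S_{t_0}$, we obtain (\ref{N8}).
\end{proof}

\subsection{A focusing test function}

Friction damps waves that travel obliquely to the flow. We therefore use a narrow beam around the direction $\ve_1$. Put
\[
\omega=\delta^{1/8},\qquad t_1=\ell-Y\omega^{-2},\qquad\vn=\vn(\vartheta)=(\cos\vartheta,\sin\vartheta).
\]
Fix non-negative, non-zero functions $\Theta\in C_c^\infty(-1,0)$ and $\chi\in C_c^\infty(-1,1)$. For $g$ in a bounded subset of $C_c^\infty(-1,1)$ and $k\in\{24,25,26\}$, let
\[
I_k[g](t,x)=\int g(\vartheta/\omega)\,\Theta^{(k)}\Big(\frac{x\cdot\vn+t-\ell}{Y}\Big)\dd\vartheta .
\]

\begin{Lemma}\label{L4}
For $0\le t\le t_1$, the function $I_k[g]$ vanishes where $y\le-Y$, and
\[
|I_k[g]|\le C\,(Y/|x|)^{1/2}\,w^2,\qquad\|I_k[g](t)\|_{L^2(\R^2)}\le C\omega^{1/2}Y .
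\]
\end{Lemma}

\begin{proof}
On the support of the integrand, $|x\cdot\vn+t-\ell|<Y$. This forces $y>-Y$ and confines $\vartheta$ to a set of measure at most $C(Y/|x|)^{1/2}$. The pointwise bound follows for $y\le2Y$.

Let $y\ge2Y$. On the support we have $x\cdot\vn\ge0$ and $|x|-x\cdot\vn\ge y/2$. Hence $|\partial_\vartheta(x\cdot\vn)|\ge d:=(|x|y/2)^{1/2}$. Each integration by parts in $\vartheta$ therefore gains a factor
\[
C\,\frac Yd\Big(\frac{|x|}d+\frac1\omega\Big)\le C\Big(\frac Yy\Big)^{1/2},
\]
where we used $|x|\ge Y\omega^{-2}$. We integrate by parts $24$ times.

Finally, Fourier inversion for $\Theta^{(k)}$ and Plancherel's theorem in polar coordinates give
\[
\|I_k[g]\|_{L^2}^2\le C\int g(\vartheta/\omega)^2\dd\vartheta\int_\R Y^2\big|\widehat{\Theta^{(k)}}(Y\rho)\big|^2\frac{{\rm d}\rho}{|\rho|}\le C\omega Y^2 .\qedhere
\]
\end{proof}

Our test function is
\[
\Psi=(\psi_0,\boldsymbol\psi)=(\psi_0,\psi_1,\psi_2)=\int\chi(\vartheta/\omega)\,\Theta^{(25)}\Big(\frac{x\cdot\vn+t-\ell}{Y}\Big)\,(1,-\vn)\dd\vartheta .
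\]
It solves $\partial_t\psi_0+\Div\boldsymbol\psi=0$ and $\partial_t\boldsymbol\psi+\Grad\psi_0=0$. Its components have the form $I_{25}[g]$, their derivatives have the form $Y^{-1}I_{26}[g]$, and $\psi_2=\omega I_{25}[g]$. On its support, $|x|\ge(\ell-t)/2$ for $t\le t_1$. Lemma \ref{L4} thus gives
\begin{equation}\label{N11}
|\Psi|+Y|\Grad\Psi|\le C\Big(\frac Y{\ell-t}\Big)^{1/2}w^2,\qquad\int w^{-1}|\Psi|^2\dd x\le CY^2,
\end{equation}
and
\begin{equation}\label{N12}
\int w^{-1}\psi_2^2\dd x\le\|\psi_2\|_{L^2}\,\|w^{-1}\psi_2\|_{L^2}\le C\omega^{5/2}Y^2 .
\end{equation}

\subsection{Proof of Proposition \ref{P2}}

Let $\zeta\in C_c^\infty(B_{2\ell})$ be radial and equal to $1$ on $B_{3\ell/2}$. Put
\[
J(t)=\int\zeta\,(\eta\psi_0+h\vv\cdot\boldsymbol\psi)\dd x,\qquad\Lambda=\delta\,\omega\,Y^{5/2}.
\]
We show that, as $\delta\to0$,
\begin{equation}\label{N13}
|J(t_0)|\ge c\Lambda,\qquad J(t_1)-J(t_0)=o(\Lambda),\qquad J(t_1)=o(\Lambda).
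\end{equation}
These three statements contradict each other.

\emph{The initial value.} By (\ref{N7}), (\ref{N8}) and (\ref{N11}),
\[
J(t_0)=\beta\int\zeta\sigma_-\psi_1(t_0)\dd x+O(\delta^{3/2}Y^{5/2}),
\]
and the error is $o(\Lambda)$. As $\zeta\sigma_-$ is radial, the integral equals
\[
-\int\chi(\vartheta/\omega)\cos\vartheta\dd\vartheta\ \cdot\int\Theta^{(25)}\Big(\frac{x_1+t_0-\ell}Y\Big)\,\zeta\sigma_-\dd x .
\]
The first factor is comparable to $\omega$. In the second we write $\zeta\sigma_-=\sigma_+-\zeta\sigma$. The smooth function $\zeta\sigma$ contributes $O(\delta Y^{25})$. Since $\int\sigma_+\dd x_2=\frac{2\delta}{3\ell}(\ell^2-x_1^2)_+^{3/2}$ and $t_0/Y\to0$, the function $\sigma_+$ contributes
\[
\frac{2\delta}{3\ell}(2\ell)^{3/2}\,Y^{5/2}\Big(\int_{-1}^0\Theta^{(25)}(z)(-z)^{3/2}\dd z+o(1)\Big).
\]
The last integral is a non-zero multiple of $\int\Theta(z)(-z)^{3/2-25}\dd z>0$. This proves the first claim in (\ref{N13}).

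\emph{The evolution.} In conservative form, the second equation in (\ref{N1}) reads
\[
\partial_t(h\vv)+\Grad\eta=-\Div\big(h\vv\otimes\vv+\tfrac12\eta^2\mathbb I\big)+\gamma h(\ve_1-\vB).
\]
Whether or not $\mu t\ve_1+\vv$ vanishes, we have
\[
|B_2|\le\frac{2|\vv|}{\mu t},\qquad|1-B_1|\le\frac{2|\vv|^2}{(\mu t)^2}.
\]
On the support of $\Grad\zeta$ we have $y\ge\ell/2$, so $|\Psi|\le CY^{12}$ there. The remaining linear terms in $J'$ cancel. Hence
\[
|J'(t)|\le CY^{12}+C\int_{S_t}\Big(|P|^2|\Grad\Psi|+\frac{|P|^2}{t^2}|\Psi|+\frac{|P|}{t}|\psi_2|\Big)\dd x .
\]
We integrate over $(t_0,t_1)$ and use (\ref{N7}), (\ref{N11}) and (\ref{N12}):
\begin{align*}
|J(t_1)-J(t_0)|&\le C\Big(Y^{12}+\delta^2Y^{5/2}+\frac{\delta^2Y^{7/2}}{t_0}+\delta\,\omega^{5/4}Y^{5/2}|\log\delta|\Big)\\
&\le C\Lambda\big(\delta^{3/8}+\delta^{1/32}|\log\delta|\big).
\end{align*}
This is the second claim.

\emph{The final value.} Each component of $\Psi$ has the form $Y\sum_i\partial_iI_{24}[g_i]$. We integrate by parts and use the Lipschitz bound on $P$. At time $t_1$ we have $|x|=Y\omega^{-2}+y$, so Lemma \ref{L4} gives
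\[
|J(t_1)|\le CY\int_{-Y}^\infty\big(Y(Y\omega^{-2}+y)\big)^{1/2}w^2\dd y\le C\,\frac{Y^3}{\omega}=C\delta^{1/4}\Lambda .
\]
This is the third claim. Proposition \ref{P2}, and with it Theorem \ref{T4}, is proved. \qed

\section{Concluding remarks}
\label{c}

\emph{Strong friction.} Theorem \ref{T1} covers arbitrary data $U_0\in H^s$ if $\gamma$ is replaced by $\lambda\gamma$ with $\lambda$ large. Indeed, $\lambda^{-1/2}U(\lambda^{-1/2}t,x)$ solves (\ref{G1}) with friction $\gamma$, force $\vf/\lambda$ and small data.

\emph{The hypotheses.} The strict inequality for the slope is needed in Theorem \ref{T1}. Let $\gamma$ be constant and $\vf=\gamma\ve_1$. The ansatz $\vu=v(t,x_1)\ve_1$, $r=r_*+v$ with $v>0$ reduces (\ref{G1}) to $\partial_tv+\frac12(r_*+3v)\partial_1v=0$. So arbitrarily small non-constant data lead to gradient blow-up.

Condition (\ref{G3}) is necessary for the conclusion of Theorem \ref{T2}. A limit of uniformly Lipschitz solutions with data tending to $(0,\Ov\vu_0)$ has $r=0$, and its particle paths, which form a bi-Lipschitz flow, are the sliding blocks.

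Some regularity of the data is needed as well. The construction of De Lellis and Sz\'ekelyhidi \cite{DeSz}, carried out in a square and extended periodically, gives infinitely many solutions of $\partial_t\vv+\Div(\vv\otimes\vv)=0$, $\Div\vv=0$, $|\vv|=1$ on a short time interval with the same datum of modulus $1$. Let $\vf=0$, let $\gamma$ be constant, and put $\lambda(t)=(\ep-\gamma t)_+$. Then $h=1$, $\vu=\lambda(t)\vv(\int_0^t\lambda,x)$ are dissipative solutions with the same data and arbitrarily small kinetic energy.

\emph{What remains open.} The restriction $\mu\le\gamma/20$ in Theorem \ref{T4} comes from the decay (\ref{N4}), and we do not treat steeper slopes. That theorem concerns strong solutions only. We do not know whether the dissipative solutions issued from its data are unique. In Section \ref{G}, the assumption $\sqrt{h_0}\in H^s$ excludes piles that meet the bed at a positive angle. The method also requires the arrest surface to move faster than the waves. Slower fronts, and fronts that set a dead zone in motion, need other ideas.

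\end{document}
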